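\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumpt}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Diffusion scale tightness under a blind policy\\ for large-scale flexible service systems\\ with an arbitrary activity graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a service system with several customer classes and several server pools, non-preemptive service, and service rates that depend on both the class and the pool. The graph of allowed activities is arbitrary. We introduce a policy that knows neither the arrival rates, nor the service rates, nor which activities are worth using. It estimates nothing, and its only memory is one label on each idle server. We prove a non-asymptotic steady-state queue length bound of the M/M/$n$ form $1/(1-\bar\rho)$, where $\bar\rho$ is a slightly inflated load. The bound has no factor that depends on the number of servers, classes or pools. We then prove tightness of the diffusion-scaled invariant distributions, both at strictly subcritical load and in the Halfin--Whitt regime, with no tree or resource pooling assumption. When the equilibrium point is unique, we identify the limiting distribution.
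\end{abstract}

\section{Introduction}

In a large call center or computer farm, several classes of customers share several pools of servers, and the speed of service depends on which pool serves which class. We study the standard Markov model of such a system. Class $i$ customers arrive at rate $\Lambda_i$, pool $j$ has $B_j$ servers, and a pool $j$ server works on class $i$ at rate $\mu_{ij}$. Service cannot be interrupted, and customers do not abandon. The allowed pairs $(ij)$, called \emph{activities}, form a bipartite graph. Arrival rates and pool sizes are proportional to a large parameter $r$. The load $\rho$ either stays away from $1$ (\emph{strictly subcritical} load), or $1-\rho$ is of order $r^{-1/2}$ (the \emph{Halfin--Whitt} regime \cite{HW}).

The usual benchmark for a control policy is \emph{diffusion scale tightness}: in steady state, queue lengths and pool occupancies should lie within $O(\sqrt r)$ of an equilibrium point. If the rates are known, one can meet the benchmark by solving a linear program and dividing the pools among the classes. Stolyar and Yudovina \cite{SY12,SY13} and Stolyar \cite{St15a} studied how to meet it with a \emph{blind} policy, which is told neither $\Lambda_i$ nor $\mu_{ij}$.

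There are two obstacles. The first is that feedback can destabilize a non-preemptive system: a natural load balancing rule fails the benchmark even on a tree \cite{SY13}. The second is that the policy must somehow avoid the inefficient activities. The Leaf Activity Priority (LAP) policy of \cite{SY12} overcomes the first obstacle. Stolyar \cite{St15a} proved its diffusion scale tightness at strictly subcritical load, and asked whether his approach extends to the Halfin--Whitt regime. The second obstacle is removed in these papers by assumption, since LAP must be given a tree of efficient activities.

Such a tree is information about the rates. Take two classes, each arriving at rate $0.9r$, and two pools of $r$ servers. Let the service rate be $1$ on one of the two perfect matchings and $0.1$ on the other. The load is $0.9$. Any tree omits some activity, and if that activity is a fast one, its class is left with capacity at most $0.1r$. No tree chosen in advance works for both matchings.

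\subsection{Main results and contributions}

We give one blind policy that overcomes both obstacles, on every graph. We call it \emph{Recruit on Completion} (ROC). Each server carries a label and serves only the class on its label. When a server completes a class $i$ service, then with a small probability proportional to the class $i$ queue length it recruits to class $i$ a server from a randomly chosen group of its own pool. Our results are as follows.

\begin{itemize}
\item \emph{A bound for every finite system} (Theorem~\ref{th-bound}). In steady state the queue lengths satisfy
\[
\sum_i\Lambda_i\,\BE Q_i\ \le\ \frac1{1-\bar\rho}\sum_i\Lambda_i\,\BP\{Q_i>0\},
\]
up to a truncation whose effect we also bound. Here $\bar\rho$ is the load, slightly inflated. For the M/M/$n$ queue this relation is an identity, with $\bar\rho=\rho$. The bound gives mean queue length $O(1/(1-\rho))$ all the way from strictly subcritical load to a spare capacity of $O(1)$ servers.

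\item \emph{Diffusion scale tightness} (Theorem~\ref{th-tight}). It holds whenever $\liminf\sqrt r(1-\rho)>0$. This covers the regime of \cite{St15a} and the Halfin--Whitt regime. The graph need not be a tree, and the static planning problem may be degenerate or have many solutions.

\item \emph{The limiting distribution} (Theorem~\ref{th-limit}). If the equilibrium point is unique, the scaled queue lengths converge to independent Halfin--Whitt laws. Their parameters solve an explicit concave program.
\end{itemize}

We know of no earlier blind policy that has been shown to have steady-state queues of order $\sqrt r$ or less for an arbitrary graph and arbitrary service rates, in either regime.

All three results come from one Lyapunov function, the sum of a quadratic function of the queues and a relative entropy of the labels. The terms of its drift that involve the current allocation of servers cancel. What remains is the drift that the queues would have under \emph{any} fixed allocation we choose to compare with, for example an optimal one.

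\subsection{Brief literature review}

Blind policies for many-server systems are studied in \cite{ASS,GW,WA,SY12,SY13,St15a}. The results there need a tree, or service rates of a special form. Shadow routing \cite{ST} finds the efficient activities without knowing the arrival rates, but it uses the service rates. In the Halfin--Whitt regime, steady-state tightness is known for a single pool \cite{GS}, for the N-system under a priority rule \cite{St15b}, and for trees with special rates or shape \cite{SY13,HAP1}. For general trees it is known under policies that use the system parameters \cite{HAP2}.

For a fixed number of servers, Pedarsani, Walrand and Zhong \cite{PWZ} adapt a server allocation by stochastic gradient steps. They prove rate stability when $\mu_{ij}$ is the product of a class factor and a known server factor. Other work combines the MaxWeight policy \cite{TE} with bandit learning \cite{FLW,HGH,YSY}. In particular, Yang, Srikant and Ying \cite{YSY} treat unknown class- and server-dependent rates on an arbitrary graph. Their queue length bound is inversely proportional to the spare capacity, but it carries a factor polynomial in the number of servers. It therefore gives no information on the diffusion scale.

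Several of our ingredients are classical. The quadratic function is that of MaxWeight \cite{TE}. The labels in a pool evolve like a Moran population with selection \cite{Mo}, and relative entropy is the standard Lyapunov function of the associated replicator equation \cite{HS}. Adding a no-regret estimate to a quadratic drift is also the idea of \cite{HGH}, for a single server. Routing to a uniformly chosen idle server, and its diffusion limit, are studied in \cite{MMT}.

\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} defines the model and the policy. The results are stated in Section~\ref{sec-results} and proved in Section~\ref{sec-proofs}. Section~\ref{sec-disc} discusses the method and its limitations.

\section{Model}\label{sec-model}

\subsection{The model; Static Planning Problem}

There are $I$ customer classes, $J$ server pools, and a set $\CE$ of activities $e=(ij)$. Every class and every pool has at least one activity. Nothing else is assumed about $\CE$. Class $i$ arrivals form a Poisson process of rate $\Lambda_i>0$, and service times in activity $e$ are exponential of rate $\mu_e>0$. All these are independent. Let $n=\sum_jB_j$, and let $\mu_{\min}$ and $\mu_{\max}$ be the extreme service rates. We write $Q_i$ for the number of waiting class $i$ customers and $\Psi_e$ for the number of customers in service in activity $e$.

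Let $\CE(i)$ be the set of activities of class $i$. Let $\CG(j)$ consist of the activities of pool $j$ and one extra symbol $(0j)$, called the \emph{reserve} of the pool. Elements of $\CG=\bigcup_j\CG(j)$ are called \emph{groups}. For $u\in\BR^{\CG}$ put
\[
c_i(u)=\sum_{e\in\CE(i)}\mu_eu_e,\qquad T_j(u)=\sum_{e\in\CG(j)}u_e,\qquad u_0=\sum_ju_{0j}.
\]
If $u$ is an allocation of servers, these are the capacity of class $i$, the total in pool $j$, and the total in reserve. The \emph{load} is the value of the static planning problem,
\[
\rho(B)=\min\{\rho:\ c_i(u)=\Lambda_i\ \forall i\ \text{ and }\ T_j(u)\le\rho B_j\ \forall j,\ \text{ for some }u\ge0\}.
\]
No policy can keep the system stable if $\rho(B)>1$. We put $b_j=B_j-2|\CG(j)|$ and assume $b_j\ge1$. Note that $\rho(b)\le\rho(B)\max_j(B_j/b_j)$.

\subsection{Recruit on completion (ROC) policy}

The policy has three parameters: an integer $L\ge1$, a number $M>L$, and a number $\gamma\ge0$.

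Each server of pool $j$ is labelled by a group $e\in\CG(j)$. A server labelled $(ij)$ serves only class $i$, and a reserve server serves no one. Group $e$ has $K_e+1$ servers, where $K_e\ge1$ is its \emph{quota}; the extra server is a spare. Thus
\begin{equation}\label{eq-quota}
\sum_{e\in\CG(j)}(K_e-1)=b_j .
\end{equation}
An activity $e$ has $z_e=(K_e-\Psi_e)^+$ \emph{vacancies}, and we put $z_i=\sum_{e\in\CE(i)}z_e$. Let $o_e=1$ if group $e$ has no idle server, that is if $\Psi_e=K_e+1$, and let $o_e=0$ otherwise. For a reserve, $o_e=0$ always.

\medskip\noindent\textbf{Routing.} An arriving class $i$ customer takes one of the $z_i$ vacancies, chosen uniformly. If $z_i=0$, it waits.

\medskip\noindent\textbf{Scheduling.} Suppose a service completion in activity $(ij)$ creates a vacancy while class $i$ customers are waiting. Then the server takes one of them, and the group makes a \emph{bid} with probability $\min(q,L)/M$, where $q$ is the number of class $i$ customers still waiting. After any other completion the server stays idle. In addition, the reserve $(0j)$ makes bids at rate $\gamma K_{0j}/M$.

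\medskip\noindent\textbf{Recruiting.} A bid by $e\in\CG(j)$ picks a group $k\in\CG(j)$ with probability $(K_k-1)/b_j$. If $k\ne e$ and $k$ has an idle server, that server is relabelled $e$. So $K_k$ falls by one and $K_e$ rises by one. If $e$ is an activity, the server immediately takes a waiting customer of its new class. If $k=e$ or $k$ has no idle server, nothing happens.

\medskip
These rules preserve the relations $K_e\ge1$, $0\le\Psi_e\le K_e+1$, \eqref{eq-quota}, and
\begin{equation}\label{eq-inv}
Q_i>0\ \Longrightarrow\ z_i=0 .
\end{equation}
On the states satisfying them, $(K,\Psi,Q)$ is a Markov chain with bounded jump rates. We call it \emph{stable} if it has a unique closed communicating class and is positive recurrent on that class. The following quantity appears only in the analysis:
\[
\eps=\frac{2\omega}{\mu_{\min}M},\qquad\text{where }\ \omega=\max(\mu_{\max}L,\gamma).
\]

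\subsection{Asymptotic regime; ROC equilibrium points}\label{sec-regime}

For the asymptotic results we fix the graph and the service rates, and let $r\to\infty$ with
\begin{equation}\label{eq-scaling}
\Lambda_i=\lambda_ir+\hat\lambda_i\sqrt r+o(\sqrt r),\qquad B_j=\beta_jr+\hat\beta_j\sqrt r+o(\sqrt r).
\end{equation}
Here $\lambda_i,\beta_j>0$ and $\hat\lambda_i,\hat\beta_j\in\BR$. Let $\rho^r$ be the load of the $r$th system.

\begin{assumpt}[Square-root spare capacity]\label{as-load}
$\liminf_r\sqrt r\,(1-\rho^r)>0$.
\end{assumpt}

\begin{assumpt}[Policy parameters]\label{as-par}
$L/r\to\infty$, $\ M/(L\sqrt r)\to\infty$, and $\gamma/\sqrt r\to\hat\gamma\in(0,\infty)$.
\end{assumpt}

Assumption~\ref{as-par} can be met with no knowledge of the rates, for example by
\[
L=\lceil n^{5/4}\rceil,\qquad M=n^2,\qquad \gamma=\sqrt n .
\]
It implies $\eps=o(r^{-1/2})$. The set $\CP^*$ of \emph{equilibrium points} is the set of optimal solutions of
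\begin{equation}\label{eq-lp}
\max\ \psi_0\quad\text{subject to}\quad \psi\in\BR_+^{\CG},\quad c_i(\psi)=\lambda_i\ \forall i,\quad T_j(\psi)=\beta_j\ \forall j .
\end{equation}
These are the allocations that carry the traffic with the fewest busy servers. Under Assumption~\ref{as-load} the program is feasible. In the Halfin--Whitt regime with complete resource pooling, its only feasible point is the solution of the limiting static planning problem.

\subsection{Discussion of ROC policy features and assumptions}

The label of a busy server is the class it is serving. So, beyond $(\Psi,Q)$, the policy remembers only the labels of idle servers. It counts no arrivals and measures no service times.

Here is the informal reason why it finds the efficient activities. Group $(ij)$ bids at a rate close to $K_{ij}\mu_{ij}Q_i/M$, because faster servers complete more services. It loses servers in proportion to its size, whatever its speed. The quotas therefore drift as in a replicator equation in which the fitness of $(ij)$ is the MaxWeight index $\mu_{ij}Q_i$. The index is never computed. The spare servers allow labels to move without preemption.

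The reserve has constant fitness $\gamma$. With $\gamma=0$ all capacity goes to shortening the queues. With $\gamma$ of order $\sqrt r$ the reserve collects the servers that are not needed, which selects an equilibrium at subcritical load.

\subsection{Basic notation}

We write $v^\pm=\max(\pm v,0)$. The generator of the chain is $\CA$, and $\Rightarrow$ denotes convergence in distribution. State variables under $\BE$ or $\BP$ have the stationary distribution. We drop the index $r$ where possible. In asymptotic statements, the constants in $O(\cdot)$ do not depend on $r$. Given $\psi^*\in\CP^*$, we put $\hat K=(K-r\psi^*)/\sqrt r$. On any other state variable a hat means division by $\sqrt r$.

\section{Main results}\label{sec-results}

The first result concerns a single system.

\begin{thm}\label{th-bound}
Let $\gamma=0$. Put $\bar\rho=(1+\eps)\rho(b)$, $\Lambda=\sum_i\Lambda_i$ and $\sigma=(1-\bar\rho)\min_i\Lambda_i$. Suppose that $\bar\rho<1$ and $\sigma L\ge\Lambda$.

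(i) The system under ROC is stable, and
\begin{equation}\label{eq-main}
\sum_i\Lambda_i\,\BE\min(Q_i,L+1)\ \le\ \frac1{1-\bar\rho}\sum_i\Lambda_i\,\BP\{Q_i>0\}.
\end{equation}

(ii) If also $\eps\le1$, $\sigma L\ge8\Lambda$ and $L^2\ge8Mn^2$, then
\[
\sum_i\BE(Q_i-L-1)^+\ \le\ \frac{64\,\Lambda(\Lambda+n\mu_{\max})M^2n^2}{\sigma^2L^3}.
\]
\end{thm}

\begin{rem}\label{rem-all}
Under the scaling \eqref{eq-scaling}, take $M=nL$ and $L\ge n^2$. Then $\bar\rho\le\rho^r+O(1/r)$. So there is a constant $C_0$ such that (i) applies, with $1-\bar\rho\ge(1-\rho^r)/2$, whenever $1-\rho^r\ge C_0/r$ and $r$ is large. For $L=n^6$ part (ii) applies too, and its bound is $O(1)$. Hence
\[
\sum_i\BE Q_i=O\Big(\frac1{1-\rho^r}\Big).
\]
The same policy thus has mean queue length $O(1)$ at strictly subcritical load and $O(\sqrt r)$ in the Halfin--Whitt regime.
\end{rem}

\begin{thm}\label{th-tight}
Under Assumptions~\ref{as-load} and~\ref{as-par}, the system under ROC is stable for all large $r$. Moreover $\BE\min(Q_i,L)=O(\sqrt r)$ for each $i$, and the stationary distributions of
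\[
r^{-1/2}\Big(\dist(K,r\CP^*)+\sum_{e\in\CE}|\Psi_e-K_e|+\sum_iQ_i\Big)
\]
are tight. In particular, if $\CP^*=\{\psi^*\}$, the stationary distributions of $r^{-1/2}\big((\Psi_e-r\psi^*_e)_{e\in\CE},Q\big)$ are tight.
\end{thm}

To describe the limit, suppose that $\CP^*=\{\psi^*\}$. For $e\in\CE(i)$ let $\theta_e=\mu_e\psi^*_e/\lambda_i$, and let $\bar\mu_i=\sum_{e\in\CE(i)}\theta_e\mu_e$. Consider the Halfin--Whitt diffusion
\begin{equation}\label{eq-sde}
d\xi(t)=\big(-s+\bar\mu_i\,\xi(t)^-\big)dt+\sqrt{2\lambda_i}\,dW(t),
\end{equation}
where $W$ is a standard Brownian motion. It has an invariant distribution if and only if $s>0$. That distribution is unique; we call it $\pi_{i,s}$. Its density is proportional to $\exp\{-(sv+\bar\mu_i(v^-)^2/2)/\lambda_i\}$, $v\in\BR$. Direct integration shows that for $\xi\sim\pi_{i,s}$,
\begin{equation}\label{eq-m}
m_i(s):=\BE\xi^+=\frac{\lambda_i^2}{\lambda_is+s^2N_i(s)},\qquad
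\lambda_i\BP\{\xi\ge0\}=s\,m_i(s),\qquad \bar\mu_i\BE\xi^-=s,
\end{equation}
where $N_i(s)=\int_0^\infty e^{(sv-\bar\mu_iv^2/2)/\lambda_i}dv$. So $m_i$ is continuous and strictly decreasing. It is integrable at $\infty$ but not at $0$.

Let $s_i(y)=c_i(y)-\hat\lambda_i$, and define
\[
\CY=\{y\in\BR^{\CG}:\ T_j(y)=\hat\beta_j\ \forall j,\quad y_e\ge0\text{ whenever }\psi^*_e=0,\quad s_i(y)>0\ \forall i\},
\]
\[
\Gamma(y)=\hat\gamma\,y_0-\sum_i\int_{s_i(y)}^\infty m_i(s)\,ds,\qquad y\in\CY .
\]

\begin{thm}\label{th-limit}
Let Assumptions~\ref{as-load} and~\ref{as-par} hold, and let $\CP^*=\{\psi^*\}$. Then the set $\CY^*$ of maximizers of $\Gamma$ is nonempty and compact, and each $s_i(y)$ takes a single value $s_i^*>0$ on it. In steady state, $\dist(\hat K,\CY^*)\to0$ in probability, and jointly over all $i$ and $e\in\CE(i)$,
\[
\big(\hat Q_i,\ r^{-1/2}(\Psi_e-K_e)\big)\ \Rightarrow\ \big(\xi_i^+,\ -\theta_e\xi_i^-\big),
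\]
where the $\xi_i\sim\pi_{i,s_i^*}$ are independent. In particular, if $\CY^*=\{y^*\}$, then jointly
\[
\big(\hat Q_i,\ r^{-1/2}(\Psi_e-r\psi_e^*)\big)\ \Rightarrow\ \big(\xi_i^+,\ y^*_e-\theta_e\xi_i^-\big).
\]
\end{thm}

\begin{rem}
Both $\CP^*$ and $\CY^*$ are single points for all service rates outside a set of Lebesgue measure zero. It suffices that no cycle, and no path joining two pools, has an alternating product of rates equal to $1$.

Indeed, each of the two sets solves a linear program that maximizes the total reserve, given all $c_i$, all $T_j$ and some sign constraints. Let $u\ne0$ be the difference of two solutions. Then $c_i(u)=T_j(u)=0$ for all $i,j$. So the support of $u$ contains a cycle, or a path joining two pools with $u_{0j}\ne0$. By complementary slackness there are dual variables $\nu_i$ and $\alpha_j\ge1$ with $\nu_i\mu_{ij}=\alpha_j$ where $u_{ij}\ne0$, and $\alpha_j=1$ where $u_{0j}\ne0$. The alternating product along that cycle or path is then $1$.
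\end{rem}

\section{Proofs of Theorems~\ref{th-bound}--\ref{th-limit}}\label{sec-proofs}

We use two standard facts about a stable chain with bounded jump rates.
\begin{itemize}
\item[(A)] If $f\ge0$ has bounded jumps, then $\BE\CA f=0$.
\item[(B)] If $f,u,v\ge0$ and $\CA f\le v-u$, then $\BE u\le\BE v$.
\end{itemize}
Both follow from $\BE\CA\min(f,N)=0$ by letting $N\to\infty$. We also use Hoffman's lemma \cite{Ho}: for each matrix $A$ there is a constant $C$ such that $\dist(u,P)\le C|(Au-a)^+|$ for all $u$, and all $a$ for which $P=\{v:Av\le a\}$ is nonempty.

\subsection{The drift inequality}

\begin{lem}\label{lem-irr}
The chain has a state that can be reached from every state.
\end{lem}

\begin{proof}
Fix one activity $e_j$ in each pool $j$. From any state, with positive probability the system empties with no arrivals and no bids. Suppose that it is empty and that $K_k\ge2$ for some $k\in\CG(j)$, $k\ne e_j$. With positive probability a burst of arrivals creates a queue of length two for the class of $e_j$, the next completion is in $e_j$, and it leads to a bid that picks $k$. This moves a server from $k$ to $e_j$. Repeating these steps, we reach the empty state in which $K_k=1$ for all groups other than the $e_j$.
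\end{proof}

By Lemma~\ref{lem-irr} and Foster's criterion, the chain is stable if some nonnegative function has drift below a negative constant outside a finite set. We now construct such a function. Put
\[
g_i=\min\big((Q_i-1)^+,L\big),\qquad w_e=\mu_eg_i(1-o_e)\ \text{ for }e\in\CE(i),\qquad w_{0j}=\gamma .
\]
Then $0\le w_e\le\omega$. If $Q_i>0$ and $o_e=0$ for an activity $e\in\CE(i)$, then $\Psi_e=K_e$ by \eqref{eq-inv}. Hence every group $e$ bids at rate exactly $w_eK_e/M$. The total bid rate in pool $j$ is
\begin{equation}\label{eq-R}
R_j=\frac1M\sum_{e\in\CG(j)}w_eK_e\ \le\ \frac{\omega B_j}{M}.
\end{equation}

Call $x\in\BR_+^{\CG}$ a \emph{comparison allocation} if $T_j(x)\le b_j$ for all $j$. Let $h(m)=1+\frac12+\dots+\frac1m$, with $h(0)=0$. Given $x$, define
\[
F(q)=\sum_{m=0}^{q-1}\min(m,L),\qquad
H=\sum_{e\in\CG}x_e\big(h(n)-h(K_e-1)\big),\qquad
U=\sum_{e\in\CE}o_e\Big(1+\frac{x_e}{K_e+1}\Big),
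\]
\[
V=(1+\eps)\sum_iF(Q_i)+MH+\frac{\eps M}2\,U .
\]
The function $V$ is nonnegative and has bounded jumps. Up to an additive constant, $H$ is a discrete version of the relative entropy $\sum_ex_e\log(x_e/K_e)$. The term $U$ accounts for spares that are temporarily missing.

\begin{lem}\label{lem-drift}
For every comparison allocation $x$, in every state,
\begin{equation}\label{eq-drift}
\CA V\le(1+\eps)\sum_i\Lambda_i\one\{Q_i>0\}-\sum_i\big(c_i(x)-(1+\eps)\Lambda_i\big)g_i+\gamma\big((1+\eps)K_0-x_0\big).
\end{equation}
\end{lem}

\begin{proof}
We bound the drifts of the three terms of $V$.

\emph{Queues.} A class $i$ arrival leaves $F(Q_i)$ unchanged if $Q_i=0$, since $F(1)=F(0)$. If $Q_i>0$, it raises $F(Q_i)$ by $\min(Q_i,L)\le g_i+1$. If $Q_i>0$, $e\in\CE(i)$ and $o_e=0$, completions in $e$ occur at rate $\mu_eK_e$, and each lowers $F(Q_i)$ by at least $g_i$. No other transition raises $F(Q_i)$. Therefore
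\begin{equation}\label{eq-dF}
\CA\sum_iF(Q_i)\le\sum_i\Lambda_i\big(g_i+\one\{Q_i>0\}\big)-\sum_{e\in\CE}w_eK_e .
\end{equation}

\emph{Quotas.} Suppose that $e\in\CG(j)$ bids and picks $k$, so that $K_k\ge2$. We claim that $H$ changes by at most
\[
\frac{x_k}{K_k-1}-\frac{x_e}{K_e}(1-o_k).
\]
If a server moves, this is the exact change. Otherwise $k=e$ or $o_k=1$. Then the change is zero, and the displayed expression is nonnegative.

Let $p_j=\sum_{k\in\CG(j)}o_k(K_k-1)/b_j$. Averaging over $k$ and using $T_j(x)\le b_j$, the mean change per bid is at most $1-(1-p_j)x_e/K_e$. Multiplying by the bid rates gives
\[
M\CA H\le\sum_{e\in\CG}w_eK_e-\sum_{e\in\CG}w_ex_e+\sum_jp_j\sum_{e\in\CG(j)}w_ex_e .
\]
The last double sum is at most $\omega\sum_jp_jb_j=\omega\sum_eo_e(K_e-1)$. Also
\[
\sum_{e\in\CG}w_ex_e\ge\sum_ic_i(x)g_i+\gamma x_0-\omega\sum_{e\in\CE}o_ex_e .
\]
Hence
\begin{equation}\label{eq-dH}
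M\CA H\le\sum_{e\in\CG}w_eK_e-\sum_ic_i(x)g_i-\gamma x_0+\omega\sum_{e\in\CE}o_e(K_e-1+x_e).
\end{equation}

\emph{Spares.} Let $e$ be an activity of pool $j$. While $o_e=1$, the group neither bids nor loses a server, so $K_e$ is constant. It returns to $o_e=0$ at its next completion, at rate $\mu_e(K_e+1)$. When $o_e=0$, the indicator can become $1$ only if a bid picks $e$. This happens at rate at most $R_j(K_e-1)/b_j$, and the new quota is then $K_e-1$. So
\begin{equation}\label{eq-do}
\CA o_e\le-\mu_{\min}(K_e+1)o_e+R_j\frac{K_e-1}{b_j},\qquad
\CA\frac{o_e}{K_e+1}\le-\mu_{\min}o_e+\frac{R_j}{b_j}.
\end{equation}
Add the first inequality to $x_e$ times the second, and sum over $e$. Using \eqref{eq-quota}, $T_j(x)\le b_j$ and $\eps M/2=\omega/\mu_{\min}$, we get
\begin{equation}\label{eq-dU}
\frac{\eps M}2\,\CA U\le-\omega\sum_{e\in\CE}o_e(K_e+1+x_e)+\eps\sum_{e\in\CG}w_eK_e .
\end{equation}

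Now add $(1+\eps)$ times \eqref{eq-dF} to \eqref{eq-dH} and \eqref{eq-dU}. The sums containing $o_e$ have a nonpositive total. The terms $w_eK_e$ cancel for every activity, and for the reserves they add up to $(1+\eps)\gamma K_0$. This is \eqref{eq-drift}.
\end{proof}

If the chain is stable, then (A) and Lemma~\ref{lem-drift} give, for every comparison allocation $x$,
\begin{equation}\label{eq-stat}
\sum_i\big(c_i(x)-(1+\eps)\Lambda_i\big)\BE g_i\le(1+\eps)\sum_i\Lambda_i\BP\{Q_i>0\}+\gamma\big((1+\eps)\BE K_0-x_0\big).
\end{equation}

\subsection{Proof of Theorem~\ref{th-bound}}

(i) By the definition of $\rho(b)$, there is a comparison allocation with $c_i(x)=\Lambda_i/\rho(b)$ for all $i$. For it,
\[
c_i(x)-(1+\eps)\Lambda_i=(1+\eps)\Lambda_i\,\frac{1-\bar\rho}{\bar\rho}.
\]
With $G=\sum_ig_i$, Lemma~\ref{lem-drift} gives
\begin{equation}\label{eq-simple}
\CA V\le(1+\eps)\big(\Lambda-\sigma G/\bar\rho\big).
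\end{equation}
Outside the finite set $\{\max_iQ_i\le L\}$ we have $G\ge L$, so the right side is at most a negative constant. The chain is therefore stable. Inequality \eqref{eq-stat} reads
\[
\sum_i\Lambda_i\BE g_i\le\frac{\bar\rho}{1-\bar\rho}\sum_i\Lambda_i\BP\{Q_i>0\}.
\]
Since $\min(Q_i,L+1)=g_i+\one\{Q_i>0\}$, this is \eqref{eq-main}.

(ii) We have $n\ge5$ and $U\le|\CE|+n/2\le n$, and $\eps\le1$ implies $L\le M/2$. So
\[
0\le MH+\tfrac{\eps M}2U\le Mn\big(h(n)+\tfrac12\big)\le Mn^2 .
\]
One transition changes the three terms of $V$ by at most $4L$, $Mn$ and $Mn/2$ respectively. It therefore changes $V$ by at most $2Mn$. The total jump rate is at most $R=\Lambda+n\mu_{\max}$.

If $G<L/4$, then $\sum_iF(Q_i)=\sum_ig_i(g_i+1)/2\le G^2$. Using $L^2\ge8Mn^2$, we get
\[
V<L^2/8+Mn^2\le L^2/4\le L^2/2-2Mn .
\]
Thus $V>L^2/2-2Mn$ implies $G\ge L/4$. By \eqref{eq-simple} and $\sigma L\ge8\Lambda$, it also implies $\CA V\le-\sigma L/8$. For $f=((V-L^2/2)^+)^2$, Taylor's formula now gives
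\begin{align*}
\CA f&\le2(V-L^2/2)^+\CA V+4RM^2n^2\,\one\{V>L^2/2-2Mn\}\\
&\le-\frac{\sigma L}4(V-L^2/2)^++16RM^2n^2\,\frac GL .
\end{align*}
By \eqref{eq-simple} and (A), $\BE G\le\Lambda/\sigma$. So (B) yields
\[
\BE(V-L^2/2)^+\le\frac{64R\Lambda M^2n^2}{\sigma^2L^2}.
\]
Finally, $F(q)=L(L+1)/2+L(q-L-1)$ for $q\ge L+1$. Hence $(V-L^2/2)^+\ge L\sum_i(Q_i-L-1)^+$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{th-tight}}

Fix any $\psi^*\in\CP^*$. By linear programming duality for \eqref{eq-lp}, there are numbers $\alpha_j$, $\nu_i$ and $d_e\ge0$, with $d_e\psi^*_e=0$ for all $e$, such that
\begin{equation}\label{eq-dual}
u_0=\sum_j\alpha_jT_j(u)-\sum_i\nu_ic_i(u)-d\cdot u\qquad\text{for all }u\in\BR^{\CG}.
\end{equation}
The coefficient of $u_{0j}$ shows that $\alpha_j\ge1$. Each class has an activity $(ij)$ with $\psi^*_{ij}>0$, and for it $\nu_i\mu_{ij}=\alpha_j$. So $\nu_i>0$ for all $i$. Note also that $d\cdot\hat K=d\cdot K/\sqrt r\ge0$.

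\begin{lem}\label{lem-x}
There is $a>0$ such that, for all large $r$, some $x^r\ge0$ satisfies
\[
T_j(x^r)=b_j\ \ \forall j,\qquad c_i(x^r)\ge(1+\eps)\Lambda_i+a\sqrt r\ \ \forall i,\qquad |x^r-r\psi^*|=O(\sqrt r).
\]
\end{lem}

\begin{proof}
We have $\rho(b)\le\rho^r+O(1/r)$ and $\eps=o(r^{-1/2})$. By Assumption~\ref{as-load}, $\Lambda_i/\rho(b)\ge(1+\eps)\Lambda_i+a\sqrt r$ for some $a>0$ and all large $r$. Unused servers can be put in reserve, so the first two conditions define a nonempty polyhedron in $\BR_+^{\CG}$. The point $r\psi^*$ violates them by $O(\sqrt r)$. Apply Hoffman's lemma.
\end{proof}

With $x=x^r$, Lemma~\ref{lem-drift} gives $\CA V\le O(r^{3/2})-a\sqrt r\sum_ig_i$. Since $L/r\to\infty$, the chain is stable for large $r$.

\begin{lem}\label{lem-moments}
The quantities $\BE\hat g_i$, $\BE\hat z_e$, $\BE\,d\cdot\hat K$ and $\BE\hat K_0$ are bounded in $r$. With $\kappa=\sum_j\alpha_j\hat\beta_j-\sum_i\nu_i\hat\lambda_i$,
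\begin{equation}\label{eq-K0}
\BE\hat K_0=\kappa-\sum_i\nu_i\sum_{e\in\CE(i)}\mu_e\BE\hat z_e-\BE\,d\cdot\hat K+o(1).
\end{equation}
\end{lem}

\begin{proof}
Apply (A) to the number of class $i$ customers in the system. This gives $\sum_{e\in\CE(i)}\mu_e\BE\Psi_e=\Lambda_i$. Since $K_e-\Psi_e=z_e-o_e$,
\[
\BE c_i(\hat K)=\hat\lambda_i+\sum_{e\in\CE(i)}\mu_e\BE\hat z_e+o(1).
\]
Also $T_j(\hat K)=\hat\beta_j+o(1)$. So \eqref{eq-dual} with $u=\hat K$ gives \eqref{eq-K0}.

Now divide \eqref{eq-stat}, with $x=x^r$, by $r$. Since $\gamma\eps n=o(r)$, we get
\[
a\sum_i\BE\hat g_i\le O(1)+\frac{\gamma}{\sqrt r}\,\BE\hat K_0 .
\]
Substitute \eqref{eq-K0} and move its negative terms to the left. We obtain a bound on a combination of the nonnegative quantities $\BE\hat g_i$, $\BE\hat z_e$ and $\BE\,d\cdot\hat K$, with coefficients bounded away from zero. Then $\BE\hat K_0$ is bounded by \eqref{eq-K0}.
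\end{proof}

Lemma~\ref{lem-moments} gives $\BE\min(Q_i,L)=O(\sqrt r)$. As $L/\sqrt r\to\infty$, the variables $\hat Q_i$ are tight. So are the variables $r^{-1/2}|\Psi_e-K_e|\le\hat z_e+r^{-1/2}$. It remains to locate $K$. Put
\[
Y_i=Q_i+\sum_{e\in\CE(i)}(\Psi_e-K_e).
\]
By \eqref{eq-inv},
\begin{equation}\label{eq-Y}
|Q_i-Y_i^+|\le|\CE|,\qquad|z_i-Y_i^-|\le|\CE| ,
\end{equation}
so $\hat Y_i$ is tight. The variable $Y_i$ rises by one at each class $i$ arrival and falls by one at each class $i$ completion. It changes by at most one more when a server is relabelled. By \eqref{eq-R}, relabellings occur at total rate at most $\omega n/M=o(\sqrt r)$. The arrival rate minus the completion rate is
\begin{equation}\label{eq-net}
\Lambda_i-\sum_{e\in\CE(i)}\mu_e\Psi_e=\Lambda_i-c_i(K)+\sum_{e\in\CE(i)}\mu_e(z_e-o_e).
\end{equation}

Run the stationary process on $[0,1]$. Then
\[
Y_i(1)-Y_i(0)=\Lambda_i-c_i(K(0))+\Delta_i .
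\]
Here $\Delta_i$ is the sum of three terms: a martingale increment of variance $O(r)$, the time integral of the last sum in \eqref{eq-net}, and a term bounded by a constant times the number of relabellings. By Lemma~\ref{lem-moments}, $\BE|\Delta_i|=O(\sqrt r)$. Since $\hat Y_i(0)$ and $\hat Y_i(1)$ are tight, so is $c_i(\hat K)$.

The quantities $T_j(\hat K)$ are bounded and $d\cdot\hat K$ is tight. So $\hat K_0$ is tight by \eqref{eq-dual}. The polyhedron $r\CP^*$ is defined by $u\ge0$ and by the values of all $c_i(u)$, all $T_j(u)$ and $u_0$. Hoffman's lemma therefore gives
\[
r^{-1/2}\dist(K,r\CP^*)\le C\Big(\sum_i|c_i(\hat K)|+\sum_j|T_j(\hat K)|+|\hat K_0|\Big),
\]
and the right side is tight. \qed

\subsection{Proof of Theorem~\ref{th-limit}}

Now $\CP^*=\{\psi^*\}$, so $\hat K$ is tight by Theorem~\ref{th-tight}. For $y\in\CY$, identity \eqref{eq-dual} becomes
\begin{equation}\label{eq-y0}
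y_0=\kappa-\sum_i\nu_is_i(y)-d\cdot y,\qquad d\cdot y\ge0 .
\end{equation}

\begin{lem}\label{lem-max}
The function $\Gamma$ is concave. The set $\CY^*$ is nonempty and compact, and each $s_i(y)$ is constant on it.
\end{lem}

\begin{proof}
The set $\CY$ is convex. It contains the limit points of $(x^r-r\psi^*)/\sqrt r$ from Lemma~\ref{lem-x}, so it is nonempty. Since $m_i$ is strictly decreasing, $s\mapsto-\int_s^\infty m_i$ is strictly concave. This gives the concavity of $\Gamma$ and the last claim.

It remains to show that every set $\{\Gamma\ge\ell\}$ is compact. By \eqref{eq-y0}, and since $m_i$ is not integrable at $0$, on such a set each $s_i(y)$ stays in a compact subset of $(0,\infty)$ and $y_0$ is bounded. So the set is closed. If it were unbounded, a limit $u$ of vectors $y/|y|$ would satisfy $u\ne0$, $c_i(u)=T_j(u)=u_0=0$ for all $i,j$, and $u_e\ge0$ whenever $\psi^*_e=0$. Then $\psi^*+\delta u\in\CP^*$ for small $\delta>0$, contrary to uniqueness.
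\end{proof}

\begin{lem}\label{lem-ssc}
For each $i$ and $e\in\CE(i)$, we have $\hat z_e-\theta_e\hat z_i\to0$ in probability.
\end{lem}

\begin{proof}
By (A), \eqref{eq-do} and \eqref{eq-R}, $\BE o_e\le\omega B_j/(\mu_{\min}Mb_j)\to0$ for every activity $e$ of pool $j$. By Theorem~\ref{th-tight}, $\Psi_e/r\to\psi^*_e$ in probability.

Let $D_e=\hat z_e-\theta_e\hat z_i$, and note that $\sum_{e\in\CE(i)}D_e=0$. Let
\[
f=\chi(\hat z_i)\sum_{e\in\CE(i)}D_e^2 ,
\]
where $\chi\ge0$ is smooth, has compact support, and equals $1$ on $[0,A]$. As a function of $(\hat z_e)_{e\in\CE(i)}$ on the nonnegative orthant, $f$ is smooth with compact support. The jump rates are $O(r)$, so Taylor's formula gives
\[
r^{-1/2}\CA f=\sum_{e\in\CE(i)}\partial_ef\cdot r^{-1}\CA z_e+O(r^{-1/2}).
\]
The gradient of $f$ vanishes when $z_i=0$. When $z_i>0$ we have $Q_i=0$, and
\[
r^{-1}\CA z_e=\frac{\mu_e\Psi_e(1-o_e)}r-\frac{\Lambda_i}r\,\frac{z_e}{z_i}+o(1)=-\lambda_i\frac{D_e}{\hat z_i}+\eta_e ,
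\]
where $\BE[|\eta_e|;\,z_i>0]\to0$ by bounded convergence. A displacement in the direction $(D_e)$ does not change $\hat z_i$, so the derivative of $f$ in that direction is $2f$. Thus $\BE\CA f=0$ gives $\BE[f/\hat z_i;\,z_i>0]\to0$. Hence $\BE[\sum_eD_e^2;\,\hat z_i\le A]\to0$. Since $A$ is arbitrary and $\hat z_i$ is tight, the lemma follows.
\end{proof}

Consider any subsequence along which $(\hat K,\hat Y)\Rightarrow(y,\xi)$. At this point $y$ may be random. By \eqref{eq-Y} and Lemma~\ref{lem-ssc}, jointly with this convergence,
\begin{equation}\label{eq-joint}
\hat Q_i\Rightarrow\xi_i^+,\qquad\hat g_i\Rightarrow\xi_i^+,\qquad\hat z_e\Rightarrow\theta_e\xi_i^-\quad(e\in\CE(i)).
\end{equation}

\begin{lem}\label{lem-cond}
Almost surely $y\in\CY$. Given $y$, the $\xi_i$ are independent, with laws $\pi_{i,s_i(y)}$.
\end{lem}

\begin{proof}
Let $f=\chi(\hat K)\varphi(\hat Y)$, where $\chi$ and $\varphi$ are smooth with compact support. A relabelling changes $f$ by $O(r^{-1/2})$, and relabellings occur at rate $o(\sqrt r)$. So they contribute $o(1)$ to $\CA f$. For arrivals and completions we use Taylor's formula and \eqref{eq-net}. On the support of $f$ the variables $\hat K$ and $\hat z$ are bounded, and the class $i$ completion rate is $\lambda_ir+O(\sqrt r)$. Hence, uniformly in the state,
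\[
\CA f=\chi(\hat K)\sum_i\Big[\Big(-s_i(\hat K)+\sum_{e\in\CE(i)}\mu_e\hat z_e\Big)\partial_i\varphi(\hat Y)+\lambda_i\partial_i^2\varphi(\hat Y)\Big]+o(1).
\]
The right side is bounded. From $\BE\CA f=0$ and \eqref{eq-joint} we obtain
\[
\BE\,\chi(y)\sum_i\Big[\big(-s_i(y)+\bar\mu_i\xi_i^-\big)\partial_i\varphi(\xi)+\lambda_i\partial_i^2\varphi(\xi)\Big]=0 .
\]
Here $\chi$ is arbitrary, and it suffices to test a countable family of functions $\varphi$. So for almost every $y$, the conditional law of $\xi$ gives zero mean to $\CA_y\varphi$ for all smooth compactly supported $\varphi$. Here $\CA_y$ is the generator of $I$ independent diffusions \eqref{eq-sde} with parameters $s=s_i(y)$.

The coefficients of these diffusions are Lipschitz, so their martingale problem is well posed. By Echeverr\'{\i}a's theorem \cite[Theorem 4.9.17]{EK}, a probability law with the above property is then invariant. This forces $s_i(y)>0$ for all $i$, and the conditional law is $\bigotimes_i\pi_{i,s_i(y)}$. The other conditions defining $\CY$ pass to the limit from $K\ge0$ and $T_j(\hat K)\to\hat\beta_j$.
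\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th-limit}]
We show that $y\in\CY^*$ almost surely. Fix $y^*\in\CY^*$. For a suitable sequence $\delta_r\ge0$ with $\delta_r=o(r^{-1/2})$, the vector
\[
x=(1-\delta_r)(r\psi^*+\sqrt r\,y^*)
\]
is a comparison allocation for all large $r$. It satisfies $c_i(x)-(1+\eps)\Lambda_i=s_i^*\sqrt r+o(\sqrt r)$. Divide \eqref{eq-stat} by $r$ and use the bounds of Lemma~\ref{lem-moments}. This gives
\begin{equation}\label{eq-pre}
\sum_is_i^*\,\BE\hat g_i\le\sum_i\lambda_i\BP\{Q_i>0\}+\hat\gamma\big(\BE\hat K_0-y_0^*\big)+o(1).
\end{equation}

We pass to the limit in each term, using Lemma~\ref{lem-cond}, \eqref{eq-joint} and \eqref{eq-m}. By Fatou's lemma,
\[
\liminf\BE\hat g_i\ge\BE\xi_i^+=\BE\,m_i(s_i(y)).
\]
Since $Q_i>0$ implies $Y_i\ge0$,
\[
\limsup\lambda_i\BP\{Q_i>0\}\le\lambda_i\BP\{\xi_i\ge0\}=\BE\,s_i(y)m_i(s_i(y)).
\]
By \eqref{eq-K0}, Fatou's lemma and \eqref{eq-y0},
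\[
\limsup\BE\hat K_0\le\kappa-\sum_i\nu_i\bar\mu_i\BE\xi_i^--\BE\,d\cdot y
=\kappa-\sum_i\nu_i\BE s_i(y)-\BE\,d\cdot y=\BE y_0 .
\]
All these expectations are finite, by Lemma~\ref{lem-moments} and Fatou's lemma. So \eqref{eq-pre} yields
\[
\BE\Big[\sum_im_i(s_i(y))\big(s_i^*-s_i(y)\big)+\hat\gamma\,(y_0^*-y_0)\Big]\le0 .
\]
The expression in brackets is $\nabla\Gamma(y)\cdot(y^*-y)$. By concavity it is at least $\Gamma(y^*)-\Gamma(y)$, which is nonnegative. Hence $\Gamma(y)=\Gamma(y^*)$ almost surely. That is, $y\in\CY^*$ and $s_i(y)=s_i^*$ for all $i$.

This holds for every convergent subsequence. The theorem now follows from Lemma~\ref{lem-cond}, \eqref{eq-joint} and the identity $\Psi_e-K_e=o_e-z_e$.
\end{proof}

\section{Discussion}\label{sec-disc}

The scheme of \cite{SY12,St15a} starts from global and local stability of a fluid model and refines the scale in steps. It relies on strictly subcritical load. Our argument uses no fluid model. The unknown optimal allocation enters only through the Lyapunov function, and \eqref{eq-drift} holds for all comparison allocations at once. This is why cycles in the graph and degeneracy of the linear program cause no difficulty. The price of non-preemption, which is what destabilizes load balancing in \cite{SY13}, is collected in the factor $1+\eps$.

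Inequality \eqref{eq-drift} holds state by state, and $V$ depends on the rates only through $\mu_{\min}$ and $\mu_{\max}$. It therefore also applies to rates that vary in time. Let $\gamma=0$ and $\eps\le1$, and let the service rates stay in $[\mu_{\min},\mu_{\max}]$. Suppose that $x(t)$ is a deterministic, piecewise constant comparison allocation, and that at every time $c_i(x(t))\ge(1+\eps)\Lambda_i(t)+\sigma$ for all $i$. Since $0\le\partial V/\partial x_e\le M(2+\log n)$, Dynkin's formula gives, from any initial state,
\[
\sigma\int_0^T\sum_i\BE g_i(t)\,dt\le(1+\eps)\int_0^T\sum_i\Lambda_i(t)\,dt+V(0)+M(2+\log n)\sum_e\operatorname{Var}_{[0,T]}(x_e),
\]
where $\operatorname{Var}$ denotes total variation.

The results have limitations. ROC adapts slowly: the transient terms above are proportional to $M$, which is polynomial in $n$. The quotas do not move on the diffusion time scale, so the classes are independent in the limit. Thus ROC attains square-root staffing, but not the smaller constants that instantaneous resource pooling could give. It also lets servers idle while customers of other classes wait, and it needs the labels of idle servers. We have not determined whether a blind policy on an arbitrary graph can achieve full pooling while adapting in $O(1)$ time, or whether the labels can be dispensed with. General service time distributions are also left open.

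\begin{thebibliography}{99}\small

\bibitem{ASS} Atar, R., Shaki, Y. and Shwartz, A. (2011). A blind policy for equalizing cumulative idleness. \emph{Queueing Systems} \textbf{67}, 275--293.

\bibitem{EK} Ethier, S. and Kurtz, T. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem{FLW} Freund, D., Lykouris, T. and Weng, W. (2023). The transient cost of learning in queueing systems. arXiv:2308.07817.

\bibitem{GS} Gamarnik, D. and Stolyar, A.~L. (2012). Multiclass multiserver queueing system in the Halfin--Whitt heavy traffic regime: asymptotics of the stationary distribution. \emph{Queueing Systems} \textbf{71}, 25--51.

\bibitem{GW} Gurvich, I. and Whitt, W. (2009). Queue-and-idleness-ratio controls in many-server service systems. \emph{Math. Operat. Res.} \textbf{34}, 363--396.

\bibitem{HW} Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. \emph{Operat. Res.} \textbf{29}, 567--588.

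\bibitem{HAP1} Hmedi, H., Arapostathis, A. and Pang, G. (2019). Uniform stability of some large-scale parallel server networks. arXiv:1907.04793.

\bibitem{HAP2} Hmedi, H., Arapostathis, A. and Pang, G. (2020). On system-wide safety staffing of large-scale parallel server networks. arXiv:2009.01942.

\bibitem{HS} Hofbauer, J. and Sigmund, K. (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.

\bibitem{Ho} Hoffman, A.~J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} \textbf{49}, 263--265.

\bibitem{HGH} Huang, J., Golubchik, L. and Huang, L. (2023). Queue scheduling with adversarial bandit learning. arXiv:2303.01745.

\bibitem{MMT} Mandelbaum, A., Mom\v{c}ilovi\'{c}, P. and Tseytlin, Y. (2012). On fair routing from emergency departments to hospital wards: QED queues with heterogeneous servers. \emph{Management Sci.} \textbf{58}, 1273--1291.

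\bibitem{Mo} Moran, P.~A.~P. (1958). Random processes in genetics. \emph{Proc. Camb. Phil. Soc.} \textbf{54}, 60--71.

\bibitem{PWZ} Pedarsani, R., Walrand, J. and Zhong, Y. (2017). Robust scheduling for flexible processing networks. \emph{Adv. Appl. Prob.} \textbf{49}, 603--628.

\bibitem{St15a} Stolyar, A.~L. (2015). Diffusion scale tightness of invariant distributions of a large-scale flexible service system. \emph{Adv. Appl. Prob.} \textbf{47}, 251--269. arXiv:1301.5838.

\bibitem{St15b} Stolyar, A.~L. (2015). Tightness of stationary distributions of a flexible-server system in the Halfin--Whitt asymptotic regime. \emph{Stochastic Systems} \textbf{5}, 239--267.

\bibitem{ST} Stolyar, A.~L. and Tezcan, T. (2010). Control of systems with flexible multi-server pools: a shadow routing approach. \emph{Queueing Systems} \textbf{66}, 1--51.

\bibitem{SY12} Stolyar, A.~L. and Yudovina, E. (2012). Tightness of invariant distributions of a large-scale flexible service system under a priority discipline. \emph{Stochastic Systems} \textbf{2}, 381--408.

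\bibitem{SY13} Stolyar, A.~L. and Yudovina, E. (2013). Systems with large flexible server pools: instability of ``natural'' load balancing. \emph{Ann. Appl. Prob.} \textbf{23}, 2099--2138.

\bibitem{TE} Tassiulas, L. and Ephremides, A. (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automatic Control} \textbf{37}, 1936--1948.

\bibitem{WA} Ward, A.~R. and Armony, M. (2013). Blind fair routing in large-scale service systems with heterogeneous customers and servers. \emph{Operat. Res.} \textbf{61}, 228--243.

\bibitem{YSY} Yang, Z., Srikant, R. and Ying, L. (2022). Learning while scheduling in multi-server systems with unknown statistics: MaxWeight with discounted UCB. arXiv:2209.01126.

\end{thebibliography}

\end{document}
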